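\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Thm}[Def]{\bf Theorem}
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{Rem}[Def]{\bf Remark}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{\bf Corollary}
\newcommand{\ot}{\mathbin{\bar{\otimes}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CAP}{\mathcal{C}_{\rm ap}}
\newcommand{\CAO}{\mathcal{C}_{\rm (AO)}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ad}{\operatorname{Ad}}

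\title{\bf Unique prime factorization from continuous cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a unique factorization theorem for tensor products of free quantum group factors which assumes only an isomorphism of continuous cores. The isomorphism need not respect the dual flows. For any finite tensor product of non-amenable almost periodic factors with the strong condition (AO), we find all tensor products of two or more type $\rm III_1$ factors having the same core. Their components are subproducts of the given one, twisted by bicharacters of the Sd-invariants, and we determine exactly which twists occur. We also show that the result fails for components of type $\rm III_\lambda$, $0<\lambda<1$.
\end{abstract}

\section{\bf Introduction}

A factor not of type I is called \textit{prime} when each of its decompositions into a tensor product of two factors has a type I component. Ozawa obtained primeness of many $\rm II_1$ factors from his condition (AO) \cite{Oz04}. Ozawa and Popa went on to show that a finite tensor product of non-amenable hyperbolic group factors determines its components, up to order and stable isomorphism \cite{OP04}. The first such result for type III factors is \cite[Theorem A]{Is14}. It concerns a class $\mathcal{C}$ of discrete quantum groups containing the non-amenable duals of free quantum groups, and its uniqueness part reads as follows.

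\vspace{1em}
\noindent
{\bf Factorization theorem of Isono.}
\textit{Let $M_i=L^\infty(\mathbb{G}_i)$ with $\hat{\mathbb{G}}_i\in\mathcal{C}$ $(1\leq i\leq m)$ and $N_j$ $(1\leq j\leq n)$ be non-amenable factors of type $\rm II_1$ or $\rm III_1$. Suppose that the Haar state of each $M_i$ is $\Sd(M_i)$-almost periodic, and that each $N_j$ has an almost periodic state with irreducible centralizer. If $M_1\ot\cdots\ot M_m\simeq N_1\ot\cdots\ot N_n$ and $n\geq m$, then $n=m$ and, after a permutation, $N_i$ is stably isomorphic to $M_i$.}
\vspace{1em}

Houdayer and Isono extended the theorem to all non-amenable factors $M_i$ in their class $\CAO$ \cite{HI17}. Their remaining assumption on centralizers of the $N_j$ was removed by Ando, Haagerup, Houdayer and Marrakchi \cite{AHHM20}. Infinite tensor products and further classes of factors are treated in \cite{Is19,IM22}.

These results start from an isomorphism of type III factors, that is, from an isomorphism of the continuous cores $C(M)$ and $C(N)$ which intertwines the dual flows. The core alone is in general a much weaker invariant. For example, Chakraborty and Novac found a continuum of non-isomorphic free Araki--Woods factors with the same core \cite[Theorem E]{CN26}. On the other hand, most of the proof in \cite{Is14} takes place inside the core. This suggests a question.
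\begin{itemize}
\item Does the semifinite algebra $C(M_1\ot\cdots\ot M_m)$, without its dual flow, remember the tensor decomposition?
\end{itemize}

We answer it for the class $\CAP$ of non-amenable factors of type $\rm II_1$ or III in $\CAO$ which have an almost periodic state. This class contains the factors $M_i$ in Isono's theorem and all almost periodic free Araki--Woods factors.

For $M_1,\ldots,M_m\in\CAP$ and $X\subset\{1,\ldots,m\}$, put
\[
M_X:=\overline{\bigotimes}_{i\in X}M_i,\qquad \Lambda_i:=\log\Sd(M_i)\subset\R,\qquad \Lambda_X:=\sum_{i\in X}\Lambda_i,
\]
with $M_\emptyset:=\C$. The modular eigenspaces grade $M_X$ by the countable group $\Lambda_X$. An alternating bicharacter $b$ of $\Lambda_X$ therefore defines a cocycle twist $M_X^b$, which is $M_X$ when $b=1$ (see Subsection \ref{twists}). Given subgroups $\Gamma_1,\ldots,\Gamma_n\subset\R$, we call alternating bicharacters $b_j$ of $\Gamma_j$ \textit{compatible} if, whenever $\kappa_j\in\Gamma_j$ and $\kappa_1+\cdots+\kappa_n=0$, there is $\ell\in\R$ such that
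\begin{equation}\label{compatible}
b_j(\kappa_j,\mu)=e^{i\ell\mu}\qquad(1\leq j\leq n,\ \mu\in\Gamma_j).
\end{equation}

\begin{ThmA}\label{A}
Let $M_1,\ldots,M_m\in\CAP$. Let $N_1,\ldots,N_n$ be any factors such that $N_j^c:=\overline{\bigotimes}_{l\neq j}N_l$ is of type $\rm III_1$ for every $j$. (This holds as soon as two of the $N_j$ are of type $\rm III_1$.) The following conditions are equivalent.
\begin{itemize}
\item[$\rm(i)$] The von Neumann algebras $C(M_1\ot\cdots\ot M_m)$ and $C(N_1\ot\cdots\ot N_n)$ are isomorphic.
\item[$\rm(ii)$] There are a partition $\{1,\ldots,m\}=X_1\sqcup\cdots\sqcup X_n$, with empty parts allowed, and compatible alternating bicharacters $b_j$ of $\Lambda_{X_j}$ such that each $N_j$ is stably isomorphic to $M_{X_j}^{b_j}$.
\end{itemize}
When they hold, the partition can be chosen so that $C(N_j)$ is also stably isomorphic to $C(M_{X_j})$. In particular $n\leq m$ if no $N_j$ is of type $\rm I$.
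\end{ThmA}

We assume nothing on states, fullness or non-amenability of the $N_j$. For an isomorphism which intertwines the dual flows, the proof gives $b_j=1$ (Remark \ref{flows}). The twists thus account for all that is lost in forgetting the flow. If the sum of the groups $\Lambda_{X_j}$ is direct, every family of bicharacters is compatible. If the groups coincide, compatibility is very restrictive.

\begin{CorA}\label{B}
Let $n\geq m\geq2$, let $M_1,\ldots,M_m\in\CAP$, and let $N_1,\ldots,N_n$ be any type $\rm III_1$ factors with $C(M_1\ot\cdots\ot M_m)\simeq C(N_1\ot\cdots\ot N_n)$. Then $n=m$, each $N_i$ is full and has an almost periodic state, and after a permutation
\[
C(N_i)\simeq C(M_i),\qquad \Sd(N_i)=\Sd(M_i)\qquad(i=1,\ldots,m).
\]
If $\Lambda_1=\cdots=\Lambda_m$, then $N_i\simeq M_i$ for all $i$, except possibly when $m=2$ and $\Lambda_1\subset t\mathcal{O}$ for some $t>0$ and the ring of integers $\mathcal{O}$ of a real quadratic field.
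\end{CorA}

For instance, the $\rm II_\infty$ factor $C(M\ot M\ot M)$ determines a type $\rm III_1$ factor $M\in\CAP$ among all type $\rm III_1$ factors. Together with \cite{Sh97}, the corollary also classifies the cores of tensor products of two or more almost periodic free Araki--Woods factors of type $\rm III_1$: the unordered list of Sd-invariants is a complete invariant. In the quadratic case nontrivial compatible pairs do exist (Lemma \ref{quadratic}). Quadratic relations in the modular spectrum also appear, for a different problem, in Marrakchi's work \cite{Ma25}.

The type assumption in Theorem \ref{A} cannot be dropped. Without it the core does not even remember the types of the components.

\begin{ThmA}\label{Cthm}
There are factors $Q_\lambda\in\CAP$ of type $\rm III_\lambda$ $(0<\lambda<1)$ such that
\[
C(Q_\lambda\ot Q_\mu)\simeq C(Q_\nu\ot Q_\mu)\quad\text{whenever}\quad \frac1{\log\nu}=\frac1{\log\lambda}+\frac1{\log\mu}.
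\]
Moreover, for $m=n=2$, the implication ${\rm(i)}\Rightarrow{\rm(ii)}$ of Theorem \ref{A} can fail with $N_2$ of type $\rm III_1$ and $N_1$ of type $\rm II_\infty$ or of any given type $\rm III_\lambda$, $0<\lambda<1$.
\end{ThmA}

The proof of Theorem \ref{A} begins as in \cite{OP04,Is14}: we use condition (AO) to move a centralizer $A_i\subset M_i$ into the core of some $N_j$. The new step is to move $A_i$ into $N_j$ itself. Since $N_j^c$ is of type $\rm III_1$, its elements approximately implement the unknown dual flow on $C(N_j)$. By spectral gap the flow is then inner on $A_i$, and Takesaki duality puts $A_i$ in its fixed point algebra. Once all the $A_i$ are fixed, the flow can be computed.

Two questions remain open here. We do not treat factors $M_i\in\CAO$ without almost periodic states, and we do not decide whether a twist can change the isomorphism class of a free quantum group factor.

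\bigskip

All von Neumann algebras have separable preduals, and all states are faithful and normal. Homomorphisms are normal $*$-homomorphisms and need not be unital. A subalgebra is \textit{with expectation} if it is the range of a faithful normal conditional expectation. We put $\B:=\B(\ell^2)$, and $P,Q$ are \textit{stably isomorphic} if $P\ot\B\simeq Q\ot\B$.

\section{\bf Preliminaries}

\subsection{\bf Continuous cores}

Our reference is \cite{Ta03}. For a state $\psi$ on $N$, the core $C_\psi(N):=N\rtimes_{\sigma^\psi}\R$ is generated by $N$ and unitaries $e^{ith_\psi}$ implementing $\sigma^\psi_t$. The formula $e^{ith_{\psi'}}=[D\psi':D\psi]_t\,e^{ith_\psi}$ identifies the cores of different states, and we then write $C(N)$. The operator $e^{h_\psi}$ is the Haagerup density of $\psi$. The dual flow $\theta$ and the canonical trace satisfy
\[
C(N)^\theta=N,\qquad\theta_s(h_\psi)=h_\psi-s,\qquad\Tr\circ\theta_s=e^{-s}\Tr,
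\]
\[
\|xf(h_\psi)\|_2^2=\psi(x^*x)\int_\R|f(r)|^2e^{-r}\,dr .
\]
The elements $xf(h_\psi)$ with $x\in N$ and $f\in C_c(\R)$ are total in $L^2(C(N))$.

If $P\subset N$ is globally $\sigma^\psi$-invariant, the $\psi$-preserving expectation onto $P$ extends to a trace preserving expectation onto $C_\psi(P)$. For a subalgebra $A$ of the centralizer $N_\psi$ we have
\begin{equation}\label{commutant}
A'\cap C_\psi(N)=C_\psi(A'\cap N).
\end{equation}
Indeed, $C_\psi(N)$ is the fixed point algebra of a diagonal flow on $N\ot\B(L^2(\R))$, and there $a\in A$ is represented by $a\otimes1$.

The core is amenable (resp.\ of type I) if and only if $N$ is. If $N$ is a non-amenable factor, then $C(N)$ has no nonzero amenable corner, because $\theta$ is ergodic on its center. The core is a factor exactly when $N$ is a type $\rm III_1$ factor. In that case $\sigma_t^\psi$ is outer for $t\neq0$, and the tensor product of $N$ with any factor is of type $\rm III_1$.

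\begin{Thm}\label{III1}
Let $Q$ be a type $\rm III_1$ factor.
\begin{itemize}
\item[$\rm(i)$] {\rm\cite{CS78}} The unitary orbit of any state on $Q$ is norm dense in the set of states.
\item[$\rm(ii)$] {\rm\cite[Theorem 3.1]{Ha87}, \cite[Theorem C]{HM26}} There is a state $\chi$ on $Q$ with $Q_\chi'\cap Q=\C$. In particular $Q_\chi$ is a $\rm II_1$ factor.
\end{itemize}
\end{Thm}

Statement (ii) rests on the solution of the bicentralizer problem by Houdayer and Marrakchi. We apply it only to the factors $N_j^c$, so it is not needed under the hypotheses on $N_j$ made in \cite{Is14,HI17}.

\subsection{\bf Almost periodic factors and their twists}\label{twists}

For a state $\varphi$ on $M$, put $M(\lambda):=\{x\in M\mid\sigma^\varphi_t(x)=e^{it\lambda}x\text{ for all }t\}$. The state is \textit{almost periodic} if these spaces generate $M$.

Following \cite{HI17}, a von Neumann algebra $M$ satisfies the \textit{strong condition (AO)} if there are a $\sigma$-weakly dense unital $C^*$-subalgebra $\mathcal{A}\subset M$ and a nuclear $C^*$-algebra $\mathcal{A}\subset\mathcal{D}\subset\B(L^2(M))$ such that $[\mathcal{D},J\mathcal{A}J]$ consists of compact operators. The class $\CAO$ consists of the subalgebras with expectation of such algebras. Non-amenable factors in $\CAO$ are full by \cite[Theorem A]{HR15}; see the introduction of \cite{HI17}. So the next theorem applies to every factor in $\CAP$.

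\begin{Thm}[{\cite[Section 4]{Co74}, \cite[Theorem D]{HMV19}}]\label{gap}
Let $M$ be a full factor of type $\rm II_1$ or $\rm III$ with an almost periodic state. Then it has an almost periodic state $\varphi$ for which $M_\varphi$ is a $\rm II_1$ factor. For any such state, $\{\lambda\mid M(\lambda)\neq0\}$ is the countable group $\log\Sd(M)$, and there are a finite set $F\subset M_\varphi$ and $K>0$ such that
\[
\|x-\varphi(x)1\|_\varphi^2\leq K\sum_{a\in F}\|ax-xa\|_\varphi^2\qquad(x\in M).
\]
\end{Thm}

Let $\varphi$ be an almost periodic state on $M$, and let $\Gamma\subset\R$ be a countable group containing all $\lambda$ with $M(\lambda)\neq0$. Denote by $e_\lambda$ the projection of $L^2(M)$ onto the closure of $M(\lambda)\xi_\varphi$. Let $U$ be a projective unitary representation of $\Gamma$, with $U_0=1$ and $U_\lambda U_\mu=\omega(\lambda,\mu)U_{\lambda+\mu}$. Its \textit{commutator} is the bicharacter $b$ given by $U_\lambda U_\mu=b(\lambda,\mu)U_\mu U_\lambda$. It is alternating, that is, $b(\lambda,\lambda)=1$. Every alternating bicharacter arises in this way and determines $\omega$ up to a coboundary. The usual cocycle deformation of $M$ is
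\[
M^b:=\{x\otimes U_\lambda\mid\lambda\in\Gamma,\ x\in M(\lambda)\}''.
\]
With $W_U:=\sum_\mu e_\mu\otimes U_\mu$ we have
\begin{equation}\label{fell}
W_U^*(x\otimes U_\lambda)W_U=x^\omega\otimes1,\qquad x^\omega:=x\sum_\mu\omega(\lambda,\mu)e_\mu\qquad(x\in M(\lambda)).
\end{equation}
So $M^b$ depends only on $b$, and it can be represented on $L^2(M)$ by the operators $x^\omega$. Take for $U$ the twisted regular representation, and restrict to $M^b$ the tensor product of $\varphi$ and the canonical trace. This gives an almost periodic state on $M^b$ with centralizer $M_\varphi$. Its GNS space is $L^2(M)$ as an $M_\varphi$-bimodule, and its modular group is $\Ad\Delta_\varphi^{it}$.

Let $h$ be multiplication by the variable on $L^2(\R)$, and put $(T_\lambda\zeta)(r):=\zeta(r-\lambda)$. The crossed product $C_\varphi(M)$ is generated by $M\otimes1$ and $\Delta_\varphi^{it}\otimes e^{ith}$. Conjugation by $W_T$ gives the model
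\begin{equation}\label{model}
C_\varphi(M)=\{x\otimes T_\lambda f\mid\lambda\in\Gamma,\ x\in M(\lambda),\ f\in L^\infty(\R)\}'',\qquad h_\varphi=1\otimes h .
\end{equation}
The next lemma explains the notion of compatibility.

\begin{Lem}\label{weyl}
Let $\Gamma_1,\ldots,\Gamma_n\subset\R$ be countable subgroups whose sum $\Gamma$ is dense. Alternating bicharacters $b_j$ of $\Gamma_j$ are compatible if and only if they are the commutators of mutually commuting projective representations $U^j$ of $\Gamma_j$ on $L^2(\R)$ with $U^j_\lambda\in T_\lambda\,\cU(L^\infty(\R))$.
\end{Lem}
\begin{proof}
Suppose the $U^j$ exist and $\sum_j\kappa_j=0$. Then $f:=U^1_{\kappa_1}\cdots U^n_{\kappa_n}$ lies in $L^\infty(\R)$, and
\[
f(\cdot+\mu)=(U_\mu^j)^*fU^j_\mu=b_j(\kappa_j,\mu)f\qquad(\mu\in\Gamma_j).
\]
The closed group $\{\mu\mid f(\cdot+\mu)\in\T f\}$ is therefore $\R$. So $f(r)$ is a multiple of $e^{i\ell r}$ for some $\ell$, which gives (\ref{compatible}).

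Conversely, suppose the $b_j$ are compatible. Let $E$ be a central extension of $\Gamma_1\times\cdots\times\Gamma_n$ by $\T$ with commutator $\prod_jb_j$. For $g\in E$ let $|g|\in\Gamma$ be the sum of its coordinates, and put $E_0:=\{k\in E\mid|k|=0\}$. By (\ref{compatible}), each $k\in E_0$ has an $\ell(k)\in\R$ such that
\[
g^{-1}kg=e^{i\ell(k)|g|}k\qquad(g\in E).
\]
Since $\Gamma$ is dense, $\ell(k)$ is unique, and hence $\ell$ is additive. The formula also shows that $E_0$ is abelian, so the identity character of $\T$ extends to a character $\eta$ of $E_0$. Define a group homomorphism $m\colon E_0\to\cU(L^\infty(\R))$ by $m_k(r):=\eta(k)e^{i\ell(k)r}$. It satisfies $m_{g^{-1}kg}=m_k(\cdot+|g|)$.

Choose $g_\lambda\in E$ with $|g_\lambda|=\lambda$ and $g_0=1$. Then $(\lambda,\mu)\mapsto m_{g_{\lambda+\mu}^{-1}g_\lambda g_\mu}$ is a 2-cocycle for the translation action of $\Gamma$ on $L^\infty(\R)$. This action is free and its orbit relation is hyperfinite \cite{CFW81}, so its second cohomology vanishes \cite[Theorem 6]{FM77}. Thus there are $d_\lambda\in\cU(L^\infty(\R))$ with
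\[
d_\lambda(\cdot+\mu)\,d_\mu=d_{\lambda+\mu}\,m_{g_{\lambda+\mu}^{-1}g_\lambda g_\mu}.
\]
It follows that $g_\lambda k\mapsto T_\lambda d_\lambda m_k$ is a unitary representation of $E$ which is the identity on $\T$. Restricting it to lifts of the $\Gamma_j$ gives the $U^j$.
\end{proof}

\subsection{\bf Popa's intertwining techniques}

Let $R\subset pNp$ and $B\subset N$ be subalgebras. We write $R\preceq_NB$ if there are projections $r\in R$ and $f\in B$, a unital homomorphism $\rho\colon rRr\to fBf$, and a nonzero partial isometry $w\in rNf$ such that $xw=w\rho(x)$ for $x\in rRr$. We need the semifinite form of Popa's criterion \cite{Po06}, and the location theorem of Houdayer and Isono.

\begin{Thm}[{\cite{CH10,HR11}; see \cite[Theorem 2.3.3]{Is14}}]\label{popa}
Let $(N,\Tr)$ be semifinite, $B\subset N$ a unital subalgebra with a trace preserving expectation $E_B$, and $R\subset pNp$ a subalgebra with $\Tr(p)<\infty$. Either $R\preceq_NB$, with $\Tr(f)<\infty$ in the definition, or there are $u_n\in\cU(R)$ such that $\|E_B(x^*u_ny)\|_2\to0$ for all $x,y\in N$.
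\end{Thm}

\begin{Thm}[{\cite[Theorem 5.1]{HI17}}]\label{HI}
Let $M_0$ be an amenable factor and $M_1,\ldots,M_m$ factors in $\CAO$. Let $R$ be a finite subalgebra with expectation of $\widetilde M:=M_0\ot M_1\ot\cdots\ot M_m$. If $R'\cap\widetilde M$ is non-amenable, then $R\preceq_{\widetilde M}\overline{\bigotimes}_{i\neq k}M_i$ for some $k\geq1$.
\end{Thm}

When $M_0$ is of type III, all nonzero projections of $\widetilde M$ are equivalent. The theorem then applies to subalgebras of corners as well.

\section{\bf Prime factorization results for continuous cores}

Fix $M_1,\ldots,M_m\in\CAP$ with states $\varphi_i$ as in Theorem \ref{gap}. Let $(M,\varphi)$ be their tensor product. Twists of $M_X$ are always taken with respect to $\varphi$. We use the notation
\[
A_i:=(M_i)_{\varphi_i},\qquad A_X:=\overline{\bigotimes}_{i\in X}A_i,\qquad\cM_X:=C_\varphi(M_X)\ot\B,
\]
and omit the index in $A_X$, $\Lambda_X$ and $\cM_X$ when $X=\{1,\ldots,m\}$. Let $E_X\colon\cM\to\cM_X$ be the trace preserving expectation. Since $A_i'\cap M_i=\C$, equation (\ref{commutant}) gives
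\[
A_X'\cap\cM=\cM_{X^c},\qquad\cM_\emptyset=L^\infty(\R)\ot\B .
\]
In the first two subsections we assume that $\cM$ is a factor. Then $\Lambda$ is dense in $\R$, since $\Lambda\subset a\Z$ with $a>0$ would make $e^{2\pi ih_\varphi/a}$ central.

\subsection{\bf Location of subalgebras}

For $x\in M_X$ we have $E_{X^c}(x)=\varphi(x)1$, and $M_X\cM_{X^c}$ is $\sigma$-weakly total in $\cM$. Hence an element $y\in\cM$ vanishes if $E_{X^c}(x^*y)=0$ for all $x\in M_X$. Moreover, $x\xi_\varphi\otimes y\mapsto xy$ defines a unitary
\begin{equation}\label{L2}
L^2(M_X)\otimes L^2(\cM_{X^c})\simeq L^2(\cM).
\end{equation}
Both the left and the right action of $A_X$ are on the first component.

\begin{Lem}\label{gapcore}
For each $X$ there are a finite set $F\subset A_X$ and $K>0$ such that
\[
\|y-E_{X^c}(y)\|_2^2\leq K\sum_{a\in F}\|ay-ya\|_2^2\qquad(y\in\cM,\ \|y\|_2<\infty).
\]
\end{Lem}
\begin{proof}
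For $X=\{i\}$ this follows from Theorem \ref{gap} and (\ref{L2}). In general $E_{X^c}$ is the product of the commuting projections $E_{\{i\}^c}$ $(i\in X)$ on $L^2(\cM)$. Hence $1-E_{X^c}\leq\sum_{i\in X}(1-E_{\{i\}^c})$.
\end{proof}

For Haar states of quantum groups in $\mathcal{C}$, the next proposition is \cite[Proposition 3.2.1]{Is14}. We deduce the general case from Theorem \ref{HI}.

\begin{Pro}\label{location}
Let $p\in\cM_Y$ be a projection of finite trace and $R\subset p\cM_Yp$ a subalgebra with non-amenable relative commutant. Then $R\preceq_{\cM_Y}\cM_{Y\setminus\{k\}}$ for some $k\in Y$, with a projection $f$ of finite trace.
\end{Pro}
\begin{proof}
Note that $Y\neq\emptyset$. Let $\mathcal{R}:=L^\infty(\R)\rtimes\Lambda$, an amenable factor with canonical unitaries $l_\lambda$. Apply (\ref{fell}) to the regular representation of $\Lambda$ in the model (\ref{model}). We get an embedding
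\[
\delta\colon C_\varphi(M_Y)\to M_Y\ot\mathcal{R},\qquad\delta(xf(h_\varphi))=x\otimes l_\lambda f\quad(x\in M_Y(\lambda)).
\]
Its range is the fixed point algebra of the action of the compact group $\widehat\Lambda$ for which $M_Y(\lambda)\otimes l_\mu L^\infty(\R)$ has degree $\lambda-\mu$. So the range is with expectation. Put $M_0:=\mathcal{R}\ot\B\ot R_\infty$, where $R_\infty$ is the amenable $\rm III_1$ factor. We regard $\delta$ as an embedding with expectation of $\cM_Y$ into $\widetilde M:=M_Y\ot M_0$.

The relative commutant of $\delta(R)$ in $\delta(p)\widetilde M\delta(p)$ has an expectation onto $\delta(R'\cap p\cM_Yp)$, so it is non-amenable. By Theorem \ref{HI}, there is $k\in Y$ with $\delta(R)\preceq_{\widetilde M}B:=M_{Y\setminus\{k\}}\ot M_0$. Take $r\in R$, $\rho\colon rRr\to B$ and $w\neq0$ with $\delta(x)w=w\rho(x)$, as in the definition. The expectation $E_B:=\varphi_k\otimes\mathrm{id}$ satisfies $E_B\circ\delta=\delta\circ E_{Y\setminus\{k\}}$ and
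\begin{equation}\label{nonzero}
E_B(w^*\delta(u)w)=\rho(u)E_B(w^*w)\qquad(u\in\cU(rRr)).
\end{equation}

Suppose that the conclusion fails for this $k$. It then fails for $rRr$, so Theorem \ref{popa} gives $u_n\in\cU(rRr)$ with $E_{Y\setminus\{k\}}(x^*u_ny)\to0$ strongly for all $x,y\in\cM_Y$. The span $\mathcal{A}$ of the spaces $\delta(M_k(\lambda))B=M_k(\lambda)\otimes B$ is a dense $*$-subalgebra of $\widetilde M$, and $E_B(a^*\delta(u_n)a')\to0$ strongly for $a,a'\in\mathcal{A}$. In terms of the Jones projection $e_B$, this says that $e_Ba^*\delta(u_n)\to0$ strongly on $L^2(\widetilde M)$ for every $a\in\mathcal{A}$.

Since $\delta(R)$ is finite and with expectation, it lies in the centralizer of a state on $\widetilde M$. Let $\zeta\in L^2(\widetilde M)$ be the positive vector of this state. For $y\in\widetilde M$,
\[
\|(w-a)^*\delta(u_n)\zeta y\|=\|(w-a)^*\zeta\,\delta(u_n)y\|\leq\|(w-a)^*\zeta\|\,\|y\|.
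\]
The right side is independent of $n$ and can be made arbitrarily small by the choice of $a\in\mathcal{A}$. As $\zeta\widetilde M$ is dense, $e_Bw^*\delta(u_n)\to0$ strongly. Hence $E_B(w^*\delta(u_n)w)\to0$ strongly, contradicting (\ref{nonzero}).
\end{proof}

\subsection{\bf Intertwiners and dual flows}

\begin{Def}\upshape
For a homomorphism $\pi\colon A_X\to\cM$, put
\[
I(\pi):=\{y\in\cM\mid y\pi(a)=ay\text{ for all }a\in A_X\}.
\]
We call $\pi$ \textit{inner} if there is $v\in I(\pi)$ with $v^*v=\pi(1)$, and say that $v$ \textit{implements} $\pi$.
\end{Def}

If $v$ implements $\pi$, then $e:=vv^*\in\cM_{X^c}$. The map $\Ad v$ sends $\pi(A_X)$ onto $A_Xe$, and its relative commutant in $\pi(1)\cM\pi(1)$ onto $e\cM_{X^c}e$. The trace is semifinite on $A_X\ot e\cM_{X^c}e$. It follows that $\pi(A_X)\subset\pi(1)\cM\pi(1)$ is with expectation.

\begin{Lem}\label{criterion}
A homomorphism $\pi$ is inner if the right supports of the elements of $I(\pi)$ have supremum $\pi(1)$.
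\end{Lem}
\begin{proof}
The space $I(\pi)$ is stable under taking polar parts and under right multiplication by $\pi(A_X)'\cap\pi(1)\cM\pi(1)$. So a maximal family of nonzero partial isometries $v_l\in I(\pi)$ with orthogonal right supports satisfies $\sum_lv_l^*v_l=\pi(1)$. Take isometries $s_l\in\B$ with orthogonal ranges. Then $\sum_ls_lv_l$ implements $\pi$.
\end{proof}

\begin{Lem}\label{joint}
Let $\pi\colon A_X\ot A_Y\to\cM$ be a unital homomorphism whose restrictions $\pi_1,\pi_2$ to the two components are inner. Then $X\cap Y=\emptyset$, and $\pi$ is inner as a homomorphism on $A_{X\cup Y}$.
\end{Lem}
\begin{proof}
Let $v_1,v_2$ implement $\pi_1,\pi_2$, and write $E:=E_{X^c}$. The homomorphism $\rho:=v_1\pi_2(\cdot)v_1^*$ takes values in $\cM_{X^c}$ and is implemented by $y:=v_2v_1^*$.

Suppose $i\in X\cap Y$, and take unitaries $u_n\in A_i$ tending weakly to $0$. Choose a projection $p\in\cM_\emptyset$ of finite trace with $py\neq0$. For every $x\in M_X$,
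\[
\|E(x^*py)\|_2=\|E(x^*py)\rho(u_n)\|_2=\|E(x^*u_npy)\|_2 .
\]
The last term tends to $0$ by (\ref{L2}), because $\varphi(x^*u_nx')\to0$ for $x'\in M_X$. This gives $py=0$, a contradiction. So $X\cap Y=\emptyset$.

Now $A_Y\subset\cM_{X^c}$ commutes with $M_X$. For $x\in M_X$, $a\in A_X$ and $a'\in A_Y$ we get
\[
E(x^*y)v_1\pi(a\otimes a')=aE(x^*y\rho(a'))v_1=aa'E(x^*y)v_1,
\]
so $E(x^*y)v_1\in I(\pi)$. Let $g\leq v_1v_1^*$ be the supremum of the right supports of the $E(x^*y)$. Then $g\in\cM_{X^c}$ and $E(x^*y(1-g))=0$ for all $x\in M_X$. Hence $y=yg$ and $g=v_1v_1^*$. Lemma \ref{criterion} applies.
\end{proof}

The next lemma is a spectral gap argument in the spirit of \cite{Po07}.

\begin{Lem}\label{closed}
Let $\pi,\pi_n\colon A_X\to\cM$ be homomorphisms whose units have finite trace, with $\|\pi_n(a)-\pi(a)\|_2\to0$ for all $a\in A_X$. If every $\pi_n$ is inner, so is $\pi$.
\end{Lem}
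\begin{proof}
Let $v_n$ implement $\pi_n$. Then $[a,v_nv_l^*]=v_n(\pi_n(a)-\pi_l(a))v_l^*$ for $a\in A_X$. By Lemma \ref{gapcore}, after passing to a subsequence, the contractions $y_n:=E_{X^c}(v_nv_{n+1}^*)$ satisfy
\[
\|y_n-v_nv_{n+1}^*\|_2\leq2^{-n},\qquad\|\pi_n(1)-\pi_{n+1}(1)\|_2\leq2^{-n}.
\]
Hence $\|v_n-y_nv_{n+1}\|_2\leq2^{1-n}$. For fixed $n$, the contractions $y_ny_{n+1}\cdots y_{l-1}v_l\in I(\pi_l)$ thus form a Cauchy sequence in $\|\cdot\|_2$. Its limit $z_n$ lies in $I(\pi)$, and $\|z_n-v_n\|_2\leq2^{2-n}$. If a projection $g\leq\pi(1)$ satisfies $z_ng=0$ for all $n$, then $\|g\|_2=\lim_n\|v_ng\|_2=0$. We conclude by Lemma \ref{criterion}.
\end{proof}

For the rest of the subsection, suppose that
\[
\cM=C(P\ot Q),
\]
where $P$ is an infinite factor and $Q$ is a type $\rm III_1$ factor. Let $\theta$ be the dual flow of this core. No relation between $\theta$ and the dual flow of $M$ is assumed. The two canonical traces are proportional, since $\cM$ is a factor. Fix a state $\chi$ on $Q$ as in Theorem \ref{III1}(ii) and put $R:=Q_\chi$. By (\ref{commutant}), for any state $\psi$ on $P$,
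\[
\cP:=R'\cap\cM=C_{\psi\otimes\chi}(P).
\]

The following proposition is the key step. The use of Theorem \ref{III1}(i) to produce approximate eigenoperators is familiar from bicentralizer theory \cite{Ha87,AHHM20}.

\begin{Pro}\label{descent}
If there is a nonzero inner homomorphism $\pi\colon A_X\to\cP$ with $\Tr(\pi(1))<\infty$, then there is a unital inner homomorphism $A_X\to P$.
\end{Pro}
\begin{proof}
We first show that $\theta_s\circ\pi$ is inner for every $s\in\R$. Choose an integer $d\geq e^{-s}$ and a projection $q\in R\otimes\mathbb{M}_d$ with $(\chi\otimes\Tr_d)(q)=e^{-s}$, where $\Tr_d$ is the non-normalized trace. As $Q$ is of type III, there is a column $c$ of length $d$ over $Q$ with $c^*c=1$ and $cc^*=q$. Multiply $c$ on the right by unitaries given by Theorem \ref{III1}(i). We obtain columns $c_n=(c_{n,l})_l$ with $c_n^*c_n=1$ and $c_nc_n^*=q$ such that the states
\[
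\chi_n:=e^s(\chi\otimes\Tr_d)(c_n\,\cdot\,c_n^*)
\]
converge to $\chi$ in norm.

Since $q$ commutes with $\cP\otimes1$, the formula $\beta_n(y):=c_n^*(y\otimes1)c_n$ defines a unital homomorphism $\cP\to\cM$. It is the identity on $P$, and
\[
\Tr(\beta_n(y))=(\Tr\otimes\Tr_d)(q(y\otimes1))=e^{-s}\Tr(y)\qquad(y\in\cP_+).
\]
It maps the density of $\psi\otimes\chi$ to that of $e^{-s}\psi\otimes\chi_n$. So with $k:=h_{\psi\otimes\chi}$ we have
\[
\beta_n(e^{itk})=e^{-ist}[D\chi_n:D\chi]_t\,e^{itk}.
\]
Norm convergence of states implies $[D\chi_n:D\chi]_t\to1$ strongly \cite[Section IX.1]{Ta03}. Therefore $\beta_n(y)\to\theta_s(y)$ strongly for $y=xf(k)$ with $x\in P$ and $f\in C_c(\R)$. Since $\|\beta_n(y)\|_2=\|\theta_s(y)\|_2$, the convergence holds in $\|\cdot\|_2$. These $y$ are total in $L^2(\cP)$ and the maps $e^{s/2}\beta_n$ are isometric, so $\|\beta_n(y)-\theta_s(y)\|_2\to0$ for every $y\in\cP$ with $\|y\|_2<\infty$.

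Let $v$ implement $\pi$. From $c_{n,l}\beta_n(y)=yc_{n,l}$ we get $vc_{n,l}\in I(\beta_n\circ\pi)$. Also $\sum_l|vc_{n,l}|^2=\beta_n(\pi(1))$. So $\beta_n\circ\pi$ is inner by Lemma \ref{criterion}, and $\theta_s\circ\pi$ is inner by Lemma \ref{closed}.

We now use Takesaki duality. Define $\Theta\colon\cP\to\cP\ot L^\infty(\R)$ by $\Theta(y)(s):=\theta_s(y)$. The pairs $(s,v)$ such that $v$ implements $\theta_s\circ\pi$ form a closed subset of $\R\times(\cM)_1$ for the $*$-strong topology. By the Jankov--von Neumann selection theorem, there is $\hat v\in\cM\ot L^\infty(\R)$ with
\[
\hat v^*\hat v=\Theta(\pi(1)),\qquad\hat v\,\Theta(\pi(a))=(a\otimes1)\hat v\quad(a\in A_X).
\]
Put $V:=\exp(ik\otimes D)$, where $D:=-i\,d/ds$. Then $\Ad V$ sends $\Theta(k)=k\otimes1-1\otimes h$ to $-1\otimes h$. It sends $\Theta(x)=x\otimes1$ $(x\in P)$ to the operator which is the function $t\mapsto\sigma^\psi_t(x)$ after Fourier transform. Thus $V\Theta(\cP)V^*\subset P\ot\B(L^2(\R))$.

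Let $S$ be a row of isometries in $P$ with orthogonal ranges, indexed by an orthonormal basis of $L^2(\R)$. Then
\[
\pi'(a):=SV\Theta(\pi(a))V^*S^*
\]
is a nonzero homomorphism into $P$. The entries $y_l$ of the column $\hat vV^*S^*$ lie in $I(\pi')$ and satisfy $\sum_ly_l^*y_l=\pi'(1)$, so $\pi'$ is inner. Finally, since $P$ is an infinite factor, there are $t_l\in P$ with $t_l^*t_l=\pi'(1)$ and $\sum_lt_lt_l^*=1$. The homomorphism $\sum_lt_l\pi'(\cdot)t_l^*$ is unital, and it is inner by Lemma \ref{criterion}.
\end{proof}

\begin{Pro}\label{maximal}
There are a subset $X$ and a unital inner homomorphism $\pi\colon A_X\to P$ such that $\pi(A_X)'\cap P$ is amenable.
\end{Pro}
\begin{proof}
Let $X$ be a maximal subset, possibly empty, for which there is a unital inner homomorphism $\pi\colon A_X\to P$. Let $v$ implement $\pi$, and suppose that $P_1:=\pi(A_X)'\cap P$ is non-amenable.

As $\pi(A_X)$ is with expectation, we can choose $\psi$ with $\pi(A_X)\subset P_\psi$. By (\ref{commutant}), the relative commutant of $R$ in $\pi(A_X)'\cap\cM=v^*\cM_{X^c}v$ is $C_{\psi\otimes\chi}(P_1)$. Take a projection $p$ of finite trace in this algebra whose corner is non-amenable. Proposition \ref{location} applies to $vRpv^*\subset\cM_{X^c}$ and gives some $k\in X^c$. Put $X':=X\cup\{k\}$. After multiplying the intertwiner by $v^*$, we have a projection $r\in R$, a projection $f\in A_{X'}'\cap\cM$ of finite trace, a unital homomorphism $\rho\colon rRr\to f(A_{X'}'\cap\cM)f$, and a nonzero partial isometry $w\in r\cM f$ with $xw=w\rho(x)$ for $x\in rRr$.

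We pass to relative commutants, as in \cite[Lemma 3.5]{Va08}. The finite algebra $\mathcal{S}:=\rho(rRr)'\cap f\cM f$ contains $A_{X'}f$ and $w^*w$, and
\[
w\mathcal{S}w^*\subset(rRr)'\cap r\cM r=r\cP.
\]
Choose a nonzero central projection $z\in\mathcal{S}$ and partial isometries $u_1,\ldots,u_d\in\mathcal{S}$ with $u_l^*u_l\leq w^*w$ and $\sum_lu_lu_l^*=z$. Let $s_1,\ldots,s_d\in P$ be isometries with orthogonal ranges, and put $y:=\sum_lu_lw^*s_l^*$. Then $yy^*=z$ commutes with $A_{X'}$, and $y^*A_{X'}y\subset r\cP$.

Multiplication by $r$ is an isomorphism $\cP\to r\cP$ which scales the trace by $\chi(r)$. So the formula $r\pi'(a)=y^*ay$ defines a nonzero homomorphism $\pi'\colon A_{X'}\to\cP$ with $\Tr(\pi'(1))<\infty$. For $u\in\cU(R)$, the element $yu$ lies in $I(\pi')$ and has right support $u^*ru\,\pi'(1)$. Since $R$ is a factor, Lemma \ref{criterion} shows that $\pi'$ is inner. Proposition \ref{descent} now contradicts the maximality of $X$.
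\end{proof}

\subsection{\bf Proof of Theorem \ref{A}}

Write $N:=N_1\ot\cdots\ot N_n$. It is of type $\rm III_1$.

\begin{proof}[\bf Proof of ${\rm(i)}\Rightarrow{\rm(ii)}$]
Replace each $N_j$ by $N_j\ot\B$ and identify $C(N)$ with $\cM$, which is then a factor. Let $\theta$ be the dual flow of $N$.

\medskip
\noindent{\bf Step 1: the partition.}
Apply Proposition \ref{maximal} to $P=N_j$ and $Q=N_j^c$. We get unital inner homomorphisms $\pi_j\colon A_{X_j}\to N_j$ such that $P_j:=\pi_j(A_{X_j})'\cap N_j$ is amenable. By Lemma \ref{joint}, the $X_j$ are disjoint and $\pi:=\pi_1\otimes\cdots\otimes\pi_n$ is inner on $A_X$, where $X:=\bigcup_jX_j$. Choose states $\psi_j$ on $N_j$ whose centralizers contain $\pi_j(A_{X_j})$, and let $\psi$ be their product. Then
\begin{equation}\label{rest}
\pi(A_X)'\cap C(N)=C_\psi(P_1\ot\cdots\ot P_n).
\end{equation}
This algebra is amenable and is isomorphic to a nonzero corner of $\cM_{X^c}$. If $X^c$ were nonempty, $M_{X^c}$ would be a non-amenable factor, which is impossible. So the $X_j$ form a partition.

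Now (\ref{rest}) is isomorphic to a corner of $L^\infty(\R)\ot\B$, so each $P_j$ is of type I. Cut $N_j$ and $\pi_j$ by a nonzero abelian projection of $P_j$, and choose the $\psi_j$ again. The stable isomorphism class of $N_j$ is unchanged, and $\pi$ remains inner. The $P_j$ are now abelian, and hence so is (\ref{rest}). Thus, if $v$ implements $\pi$, then $vv^*$ is an abelian projection of $L^\infty(\R)\ot\B$. Multiplying $v$ by a partial isometry of that algebra, we may assume that $vv^*=1_Z\otimes e_{11}$ for a non-null set $Z\subset\R$. Via $\Ad v$ we obtain an identification
\[
C(N)=eC_\varphi(M)e,\qquad e:=1_Z(h),\qquad A_{X_j}e\subset N_j .
\]
Here and below we write $h$ for $h_\varphi$. In particular, $\theta$ fixes $Ae$ pointwise.

\medskip
\noindent{\bf Step 2: the flow acts on $L^\infty(\R)$ by translation.}
Put $G:=\Lambda_1\times\cdots\times\Lambda_m$. For $g\in G$, let $|g|:=\sum_ig_i$, and let $M[g]$ be the $\sigma$-weakly closed span of $M_1(g_1)\otimes\cdots\otimes M_m(g_m)$. These spaces grade $M$, with $M[0]=A$. Fix a nonzero partial isometry $x_g\in M[g]$, with supports $p_g:=x_g^*x_g$ and $q_g:=x_gx_g^*$ in $A$. Since $A$ is a factor, $Ax_gA$ is $\sigma$-weakly total in $M[g]$, and $M[g]M[g']\neq0$ for all $g,g'$.

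The space
\[
\mathcal{V}_g:=\{y\in q_gC(N)p_g\mid ya=(x_gax_g^*)y\text{ for all }a\in p_gAp_g\}
\]
is $\theta$-invariant, because $x_gax_g^*\in A$. For $y\in\mathcal{V}_g$, the element $x_g^*y$ commutes with $p_gAp_g$ and so lies in $p_gL^\infty(\R)$. Using $f(h)x_g=x_gf(h+|g|)$, we find
\[
\mathcal{V}_g=x_gL^\infty(Z_g),\qquad Z_g:=Z\cap(Z-|g|).
\]

The flow preserves $(Ae)'\cap C(N)=L^\infty(Z)$. So $\theta_s(he)=k_s(h)e$ for a real measurable function $k_s$ on $Z$. Every $y\in\mathcal{V}_g$ satisfies $e^{ith}y=e^{it|g|}ye^{ith}$. Take $y=\theta_{-s}(x_g1_{Z_g}(h))$ and apply $\theta_s$. This gives
\[
k_s(r+|g|)=k_s(r)+|g|\qquad\text{for almost every }r\in Z_g .
\]
The dense group $\Lambda$ acts ergodically on $\R$, so $k_s(r)=r-c_s$ for a constant $c_s$. Thus $\theta_s(f(h)e)=f(h-c_s)e$ for bounded Borel functions $f$. Taking $f=1_Z$, and using $c_{-s}=-c_s$, we see that $Z+c_s=Z$ up to null sets. Then $\theta_s$ scales the trace on $L^\infty(Z)$ by $e^{-c_s}$, so $c_s=s$. It follows that $Z$ is conull. We have shown that
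\[
C(N)=C_\varphi(M),\qquad\theta_s(h)=h-s .
\]

Consequently $A'\cap N=L^\infty(\R)^\theta=\C$, so all $P_j$ are trivial and $N_j=A_{X_j^c}'\cap N$. Moreover, $h_\psi$ is affiliated with $A'\cap C(N)=L^\infty(\R)$, and $h_\psi-h$ is $\theta$-invariant. It is therefore a constant, and $\sigma_t^\psi=\Ad e^{ith}$ on $N$.

\medskip
\noindent{\bf Step 3: the fixed point algebra.}
By the invariance of $\mathcal{V}_g$ and of $p_g$, we have $\theta_s(x_g)=x_gu_s$ for a continuous unitary cocycle $(u_s)$ of the translation flow on $L^\infty(\R)$. Every such cocycle is a coboundary. So there is $d_g\in\cU(L^\infty(\R))$ with $x_gd_g\in N$, and we take $d_0=1$. Then $M[g]d_g\subset N$. In the model (\ref{model}) this reads
\[
M[g]\otimes U_g\subset N,\qquad U_g:=T_{|g|}d_g .
\]
Write $U_gU_{g'}=U_{g+g'}f$ with $f\in L^\infty(\R)$. For $0\neq x\in M[g]M[g']$, both $x\otimes U_{g+g'}$ and $x\otimes U_{g+g'}f$ lie in $N$. Hence $f$ is $\theta$-invariant and so constant. Thus $U$ is a projective representation of $G$.

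The algebra $L\subset N$ generated by all $M[g]\otimes U_g$ is $\sigma^\psi$-invariant. Its core contains $L^\infty(\R)$ and $M$, so $C_\psi(L)=C(N)$. Taking $\theta$-fixed points gives $L=N$.

Let $G_j:=\prod_{i\in X_j}\Lambda_i\subset G$, and let $L_j$ be generated by $(M[g]\cap M_{X_j})\otimes U_g$ for $g\in G_j$. It commutes with $A_{X_j^c}$, so $L_j\subset N_j$. Since the $L_j$ together generate $N$, we get $L_j=N_j$. In particular
\[
C_\psi(N_j)=C_\varphi(M_{X_j}).
\]

\medskip
\noindent{\bf Step 4: the bicharacters.}
For $j\neq l$ the algebras $N_j$ and $N_l$ commute, and therefore $U(G_j)$ and $U(G_l)$ commute. The factor $N_j^c$ is generated by eigenoperators of $\sigma^\psi$ with frequencies in $\Lambda_{X_j^c}$. It is of type $\rm III_1$, so its modular group is not periodic. Hence $\Lambda_{X_j^c}$ is dense.

Let $g\in G_j$ with $|g|=0$. Then $U_g$ is a function commuting with $U(G_l)$ for all $l\neq j$. It is thus invariant under $\Lambda_{X_j^c}$, and so constant. It follows that, up to scalars, $U|_{G_j}$ descends to a projective representation $U^j$ of $\Lambda_{X_j}$. Let $b_j$ be its commutator. By Step 3,
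\[
N_j=\{x\otimes U^j_\lambda\mid\lambda\in\Lambda_{X_j},\ x\in M_{X_j}(\lambda)\}''=M_{X_j}^{b_j}.
\]
The $b_j$ are compatible by Lemma \ref{weyl}. This proves (ii) and the assertion on $C(N_j)$. If $X_j=\emptyset$, then $N_j$ is of type I, which gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of ${\rm(ii)}\Rightarrow{\rm(i)}$]
Since $N$ is of type III, it is isomorphic to $M_{X_1}^{b_1}\ot\cdots\ot M_{X_n}^{b_n}$. This algebra has an almost periodic state with frequencies in $\Lambda$. It is of type $\rm III_1$, so $\Lambda$ is dense.

Take the representations $U^j$ of Lemma \ref{weyl}, with cocycles $\omega_j$. For $g\in\prod_j\Lambda_{X_j}$, put $U_g:=U^1_{g_1}\cdots U^n_{g_n}$, and let $e_g:=e_{g_1}\otimes\cdots\otimes e_{g_n}$ act on $L^2(M)=\bigotimes_jL^2(M_{X_j})$. By (\ref{model}), $C_\varphi(M)$ is generated by the unitaries $1\otimes e^{ith}$ and the elements $x_1\otimes\cdots\otimes x_n\otimes U_g$ with $x_j\in M_{X_j}(g_j)$. Put $W:=\sum_ge_g\otimes U_g$. As in (\ref{fell}), $\Ad W^*$ sends these generators to
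\[
\Delta_\varphi^{it}\otimes e^{ith}\qquad\text{and}\qquad x_1^{\omega_1}\otimes\cdots\otimes x_n^{\omega_n}\otimes1 .
\]
The latter generate the crossed product of $M_{X_1}^{b_1}\ot\cdots\ot M_{X_n}^{b_n}$ by its modular group.
\end{proof}

\begin{Rem}\upshape\label{flows}
Suppose that the given isomorphism intertwines the dual flows. With $v$ as in Step 1, the cocycle $v\theta_s(v)^*$ then commutes with $A$. So it takes values in $L^\infty(\R)$ and is a coboundary. Hence $N=dMd^*$ in Step 3 for a single unitary $d\in L^\infty(\R)$. We can take $U_g=dT_{|g|}d^*$, and all $b_j$ are trivial.
\end{Rem}

\section{\bf Applications and counterexamples}

\subsection{\bf Proof of Corollary \ref{B}}

\begin{Lem}\label{quadratic}
Let $n\geq2$ and let $\Gamma_1=\cdots=\Gamma_n=\Gamma$ be a countable dense subgroup of $\R$. A nontrivial compatible family exists if and only if $n=2$ and $\Gamma\subset t\mathcal{O}$ for some $t>0$ and the ring of integers $\mathcal{O}$ of a real quadratic field.
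\end{Lem}
\begin{proof}
Let $(b_j)$ be compatible. Apply (\ref{compatible}) with $\kappa_j=\lambda$, one other coordinate equal to $-\lambda$, and the rest zero. If $n\geq3$, a zero coordinate gives $e^{i\ell\mu}=1$ on $\Gamma$, so $b_j(\lambda,\mu)=1$.

Let $n=2$. Then $b_1(\lambda,\mu)=\overline{b_2(\lambda,\mu)}=e^{i\ell(\lambda)\mu}$, where $\ell\colon\Gamma\to\R$ is additive by density. Since $b_1$ is alternating, $q(\lambda):=\ell(\lambda)\lambda/2\pi$ is an integer. Suppose $b_1\neq1$, and pick $\lambda_0\in\Gamma$ with $\ell(\lambda_0)>0$. For $\lambda\in\Gamma$, the numbers $\ell(\lambda_0)\lambda/2\pi$ and $\ell(\lambda)\lambda_0/2\pi$ have sum $q(\lambda+\lambda_0)-q(\lambda)-q(\lambda_0)$ and product $q(\lambda)q(\lambda_0)$. So, with $t:=2\pi/\ell(\lambda_0)$, the group $t^{-1}\Gamma$ consists of real algebraic integers of degree at most two. A sum of irrational elements of two different quadratic fields has degree four. Hence $t^{-1}\Gamma$ lies in a single ring $\mathcal{O}$.

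Conversely, let $\Gamma\subset t\mathcal{O}$, and write $x\mapsto x'$ for the Galois conjugation. Put $b_1(tx,ty):=e^{2\pi ix'y}$ and $b_2:=\overline{b_1}$. These bicharacters are alternating because $x'x\in\Z$, and they are compatible. As $\Gamma$ is dense, it has rank two. For rationally independent $x,y$ the number $x'y$ is irrational, so $b_1\neq1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{B}]
By Theorem \ref{A}, $n=m$ and each $X_j$ is a singleton. After a permutation, $N_i\simeq M_i^{b_i}$ and $C(N_i)\simeq C(M_i)$, since all these algebras are properly infinite. The canonical almost periodic state of $M_i^{b_i}$ has centralizer $A_i$, and its GNS space is $L^2(M_i)$ as an $A_i$-bimodule. So it satisfies the inequality in Theorem \ref{gap}. Hence $N_i$ is full, and the same theorem gives $\log\Sd(N_i)=\Lambda_i$. The last assertion follows from Lemma \ref{quadratic}.
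\end{proof}

\subsection{\bf Proof of Theorem \ref{Cthm}}

Let $Q$ be the free Araki--Woods factor of the regular representation $(V_t)$ of $\R$, and let $\sigma$ be the modular group of its free quasi-free state \cite{Sh97}. It is a non-amenable $\rm III_1$ factor. We have $C(Q)\simeq L\mathbb{F}_\infty\ot\B$ \cite[Theorem 4.8]{Sh98}, and every state on $Q$ has amenable centralizer \cite[Corollary C]{HSV19}. For $0<\lambda<1$ put
\[
\tau_\lambda:=-2\pi/\log\lambda,\qquad Q_\lambda:=Q\rtimes_{\sigma_{\tau_\lambda}}\Z,
\]
and let $u\in Q_\lambda$ be the canonical unitary. The modular group of the dual state restricts to $\sigma$ on $Q$ and fixes $u$.

\begin{Lem}
The algebra $Q_\lambda$ is a type $\rm III_\lambda$ factor in $\CAP$.
\end{Lem}
\begin{proof}
Write $\tau:=\tau_\lambda$. We have $C(Q_\lambda)=Q\rtimes(\Z\times\R)\simeq C(Q)\ot L\Z$. Its center is generated by $ue^{-i\tau k}$, where $e^{itk}$ implements the modular group. The dual flow is transitive on the center with period $2\pi/\tau$. So $Q_\lambda$ is a $\rm III_\lambda$ factor, and it has a periodic state. It is non-amenable since $Q$ is.

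It remains to check the strong condition (AO). The factor $Q$ acts standardly on a full Fock space $\mathcal{F}$. It is generated by elements $s(\eta)=\ell(\eta)+\ell(\eta)^*$, where $\ell$ denotes left creation, and $\sigma_t(s(\eta))=s(V_t\eta)$. In the standard representation of $Q_\lambda$ on $\mathcal{F}\otimes\ell^2(\Z)$, with $S$ the bilateral shift, $Q$ acts on the first component and
\[
u=\Delta^{i\tau}\otimes S,\qquad JuJ=1\otimes S^*,\qquad Js(\eta)J=\bigoplus_{n\in\Z}\big(r(V_{n\tau}\bar\eta)+r(V_{n\tau}\bar\eta)^*\big).
\]
Here $r$ denotes right creation. Let $\mathcal{A}$ be the $C^*$-algebra generated by $u$ and the $s(\eta)$, and $\mathcal{D}\supset\mathcal{A}$ the one generated by $u$ and all $\ell(\xi)\otimes1$. Then $\mathcal{D}$ is a quotient of $\mathcal{O}_\infty\rtimes\Z$, so it is nuclear. Up to adjoints, the only nonzero commutators between generators of $J\mathcal{A}J$ and $\mathcal{D}$ are
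\[
[Js(\eta)J,\ell(\xi)\otimes1]=\bigoplus_{n\in\Z}\langle\xi,V_{n\tau}\bar\eta\rangle P_\Omega,
\]
where $P_\Omega$ is the vacuum projection. They are compact because the coefficients of $V$ vanish at infinity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Cthm}]
The core of $Q_\lambda\ot Q_\mu$ is the crossed product of $Q\ot Q$ by $\Z^2\times\R$ for the action
\[
(k,l,t)\mapsto\sigma_{k\tau_\lambda+t}\otimes\sigma_{l\tau_\mu+t}.
\]
The assumption on $\nu$ says that $\tau_\nu=\tau_\lambda+\tau_\mu$. So this action is the one for $(\nu,\mu)$ composed with the automorphism $(k,l,t)\mapsto(k,l+k,t-k\tau_\mu)$. The two cores are therefore isomorphic.

Now let $M_1\in\CAP$ be of type $\rm III_1$, with state $\varphi_1$. The substitution $(l,t)\mapsto(-l,t+l\tau_\lambda)$ gives in the same way
\[
C(M_1\ot Q_\lambda)\simeq C(N_1\ot Q),\qquad N_1:=M_1\rtimes_{\sigma^{\varphi_1}_{\tau_\lambda}}\Z .
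\]
As in the lemma, $N_1$ is a $\rm III_\lambda$ factor. Likewise
\[
C(M_1\ot L\mathbb{F}_\infty)\simeq C(M_1)\ot C(Q)\simeq C(N_1\ot Q),\qquad N_1:=C(M_1),
\]
and here $N_1$ is a $\rm II_\infty$ factor. In both cases condition (ii) of Theorem \ref{A} fails for $N_2=Q$. Indeed, it would give $Q\simeq M_X^b$ with $X\neq\emptyset$, and $M_X^b$ has a state with non-amenable centralizer.
\end{proof}

\begin{thebibliography}{AHHM20}\small

\bibitem[AHHM20]{AHHM20} H. Ando, U. Haagerup, C. Houdayer and A. Marrakchi, \textit{Structure of bicentralizer algebras and inclusions of type III factors}. Math. Ann. {\bf 376} (2020).

\bibitem[CN26]{CN26} S. Chakraborty and S. Novac, \textit{Non-uniqueness of continuous trace-scaling flows on certain full factors}. arXiv:2608.15385.

\bibitem[CH10]{CH10} I. Chifan and C. Houdayer, \textit{Bass--Serre rigidity results in von Neumann algebras}. Duke Math. J. {\bf 153} (2010).

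\bibitem[Co74]{Co74} A. Connes, \textit{Almost periodic states and factors of type $\rm III_1$}. J. Funct. Anal. {\bf 16} (1974).

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman and B. Weiss, \textit{An amenable equivalence relation is generated by a single transformation}. Ergodic Theory Dynam. Systems {\bf 1} (1981).

\bibitem[CS78]{CS78} A. Connes and E. St\o rmer, \textit{Homogeneity of the state space of factors of type $\rm III_1$}. J. Funct. Anal. {\bf 28} (1978).

\bibitem[FM77]{FM77} J. Feldman and C. C. Moore, \textit{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}. Trans. Amer. Math. Soc. {\bf 234} (1977).

\bibitem[Ha87]{Ha87} U. Haagerup, \textit{Connes' bicentralizer problem and uniqueness of the injective factor of type $\rm III_1$}. Acta Math. {\bf 158} (1987).

\bibitem[HI17]{HI17} C. Houdayer and Y. Isono, \textit{Unique prime factorization and bicentralizer problem for a class of type III factors}. Adv. Math. {\bf 305} (2017).

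\bibitem[HM26]{HM26} C. Houdayer and A. Marrakchi, \textit{The classification of flows on $\rm II_1$ factors and Connes' bicentralizer problem}. arXiv:2609.11462.

\bibitem[HMV19]{HMV19} C. Houdayer, A. Marrakchi and P. Verraedt, \textit{Fullness and Connes' $\tau$ invariant of type III tensor product factors}. J. Math. Pures Appl. {\bf 121} (2019).

\bibitem[HR15]{HR15} C. Houdayer and S. Raum, \textit{Asymptotic structure of free Araki--Woods factors}. Math. Ann. {\bf 363} (2015).

\bibitem[HR11]{HR11} C. Houdayer and \'E. Ricard, \textit{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}. Adv. Math. {\bf 228} (2011).

\bibitem[HSV19]{HSV19} C. Houdayer, D. Shlyakhtenko and S. Vaes, \textit{Classification of a family of non almost periodic free Araki--Woods factors}. J. Eur. Math. Soc. {\bf 21} (2019).

\bibitem[Is14]{Is14} Y. Isono, \textit{Some prime factorization results for free quantum group factors}. arXiv:1401.6923; J. Reine Angew. Math. {\bf 722} (2017).

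\bibitem[Is19]{Is19} Y. Isono, \textit{Unique prime factorization for infinite tensor product factors}. J. Funct. Anal. {\bf 276} (2019).

\bibitem[IM22]{IM22} Y. Isono and A. Marrakchi, \textit{Tensor product decompositions and rigidity of full factors}. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55} (2022).

\bibitem[Ma25]{Ma25} A. Marrakchi, \textit{Almost almost periodic type $\rm III_1$ factors and their 3-cohomology obstructions}. arXiv:2502.01516.

\bibitem[Oz04]{Oz04} N. Ozawa, \textit{Solid von Neumann algebras}. Acta Math. {\bf 192} (2004).

\bibitem[OP04]{OP04} N. Ozawa and S. Popa, \textit{Some prime factorization results for type $\rm II_1$ factors}. Invent. Math. {\bf 156} (2004).

\bibitem[Po06]{Po06} S. Popa, \textit{Strong rigidity of $\rm II_1$ factors arising from malleable actions of w-rigid groups, I}. Invent. Math. {\bf 165} (2006).

\bibitem[Po07]{Po07} S. Popa, \textit{On Ozawa's property for free group factors}. Int. Math. Res. Not. (2007).

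\bibitem[Sh97]{Sh97} D. Shlyakhtenko, \textit{Free quasi-free states}. Pacific J. Math. {\bf 177} (1997).

\bibitem[Sh98]{Sh98} D. Shlyakhtenko, \textit{Some applications of freeness with amalgamation}. J. Reine Angew. Math. {\bf 500} (1998).

\bibitem[Ta03]{Ta03} M. Takesaki, \textit{Theory of operator algebras II}. Springer, 2003.

\bibitem[Va08]{Va08} S. Vaes, \textit{Explicit computations of all finite index bimodules for a family of $\rm II_1$ factors}. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008).

\end{thebibliography}
\end{document}
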